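\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Fourier decay on the parabola]{An elementary proof of sharp $L^p$ Fourier decay
for Frostman measures on the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orponen, Puliatti and Py\"or\"al\"a proved that an $s$-Frostman measure $\sigma$ on the
parabola satisfies $\|\hat\sigma\|_{L^p(B(R))}^p\lesssim R^{2-t}$ for every
$t<\min\{3s,s+1\}$ and some $p=p(s,t)$, and that $p=6$ works for $s\ge 2/3$. Their proof
rests on the Ren--Wang solution of the Furstenberg set conjecture. We give a short,
self-contained proof of the full theorem. It uses no incidence, projection or sum-product
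theorem and no $L^2$-flattening, and it gives an explicit bound for $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma(x)=(x,x^2)$ and $\mathbb P=\gamma([-1,1])$.

\begin{theorem}[Orponen--Puliatti--Py\"or\"al\"a \cite{OPP}]\label{main}
Let $0\le s\le 1$ and $0\le t<\min\{3s,s+1\}$. There is $p=p(s,t)\ge1$ such that every Borel
measure $\sigma$ on $\mathbb P$ with $\sigma(B(z,r))\le r^s$ for all $z\in\R^2$, $r>0$
satisfies
\[
\|\hat\sigma\|_{L^p(B(R))}\le C_{s,t}R^{(2-t)/p},\qquad R\ge1 .
\]
If $s\ge2/3$, one may take $p=6$.
\end{theorem}

\subsection*{Previous work}
Orponen \cite{O} conjectured the first assertion, showed that the threshold
$\min\{3s,s+1\}$ is optimal, and proved the sharp $L^4$ estimate. The proof in \cite{OPP}
maps parabolas to lines, applies the Furstenberg set theorem of Ren and Wang \cite{RW}
(which builds on Orponen--Shmerkin \cite{OS}), turns it into an energy bound by
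$L^2$-flattening, and iterates. Orponen, Py\"or\"al\"a and Yi \cite{OPY} extended the result
to convex curves by proving a curvilinear Furstenberg theorem. I know of no earlier proof
that avoids the sharp Furstenberg theorem.

The case $p=6$, $s\ge2/3$ is deduced in \cite{OPP} from an incidence theorem of Fu and Ren
\cite{FR}, and Yi \cite{Yi} extended it to convex curves. For $p=6$ and $s<2/3$, the best
general range I know is $t<5s/2$. It is due to Demeter and O'Regan for the parabola and to
O'Regan, Wu and Yi for convex curves (see \cite{OWY}), and it improves on Demeter--Wang
\cite{DW}. These results also rely on Furstenberg estimates.

\subsection*{What is new}
We prove all of Theorem \ref{main} from first principles. The first assertion follows from
three short lemmas, proved in Section \ref{s:lemmas}. The proof gives
\begin{equation}\label{pbound}
p(s,t)\le\exp\big(C_0(\min\{3s,s+1\}-t)^{-6}\big)
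\end{equation}
with $C_0$ absolute, whereas the exponent in \cite{OPP} is not explicit. The second
assertion has a separate short proof in Section \ref{s:six}. We make no claim about $p=6$
for $s<2/3$.

\subsection*{The idea}
It suffices to bound the area of the set $E\subset B(R)$ on which
$|\hat\sigma|\gtrsim R^{-\eps}$. Write numbers in a large base $b$, with $R\approx b^L$. The
Frostman condition gives a tree of points that branches at a set $S$ of digit positions,
where $S$ has density at least about $s$ in every initial segment of $[1,L]$. In coordinates
adapted to one point of this tree, the parabola then has chords of size
$(b^{-k},b^{-j-k})$ for $j<k$ in $S$. If $E$ branches at a scale dual to such a chord, we
gain a constant factor of cancellation, so this can happen only rarely. Hence the first
coordinate of $E$ has almost no free digits in $S$, and the second has almost none in
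$S+S$. As in Mann's theorem on Schnirelmann density, $S+S$ has density at least about
$\min\{2s,1\}$. The total saving is $s+\min\{2s,1\}=\min\{3s,s+1\}$.

\subsection*{Conventions}
For $s=0$ there is nothing to prove, so let $s>0$; then $\sigma$ has no atoms. Put
\[
a=\min\{2s,1\}.
\]
We split $\sigma$ at $x=0$, reflect the left half, divide by $2$, and identify $x$ with
$\gamma(x)$. Thus we may assume that $\sigma$ is a measure on $[0,1)$ with
\[
\sigma(I)\le|I|^s\ \text{ for all intervals } I,\qquad
\hat\sigma(\xi)=\int e^{i\xi\cdot\gamma(x)}\,d\sigma(x).
\]
In particular $|\hat\sigma|\le1$. The normalisation of the Fourier transform affects only
constants. We write $|\cdot|$ for Lebesgue measure or cardinality, and $\E$ for an average
over a finite set. For a set $A$ of positive integers, $A(x)=|A\cap[1,x]|$, and a
\emph{run} of $A$ is a maximal block of consecutive integers in $A$.

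\section{Three lemmas}\label{s:lemmas}

A \emph{tree} with a finite ordered set $S$ of \emph{levels} is a family of points
$(x_\omega)$ labelled by $\omega\in\{0,1\}^S$. Two of its points \emph{split at} $k$ if $k$
is the first level at which their labels differ. The first lemma is a crude form of the
usual uniformisation of trees. Uniform trees and the comparison of their branching scales
go back to Bourgain \cite{B}; see also \cite{OABC}.

\begin{lemma}[Trees]\label{tree}
Let $\mu$ be a finite nonzero measure on a set $X$, and let
$d_1,\dots,d_n\colon X\to\{0,\dots,b-1\}$ be measurable ``digits''. There are
$S\subset\{1,\dots,n\}$, a set $X'\subset X$ with $\mu(X')\ge4^{-n}\mu(X)$, and a tree in
$X'$ with levels $S$, such that:
\begin{enumerate}
\item[(i)] for each $r$, the string $(d_1,\dots,d_r)$ takes at most $b^{S(r)}$ values on $X'$;
\item[(ii)] two points that split at $k$ have the same digits $d_1,\dots,d_{k-1}$, and their
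digits $d_k$ differ by at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the parities of all the digits, keeping at least $2^{-n}$ of the measure. A
\emph{$k$-cell} is a nonempty level set of $(d_1,\dots,d_k)$ in the current set. For
$k=n,\dots,1$ in turn, sort the $(k-1)$-cells into those containing exactly one $k$-cell
and those containing at least two. Keep the class of larger measure, and put $k$ in $S$ if
it is the second class. Later steps keep or delete each $(k-1)$-cell as a whole. So in the
final set $X'$, a $(k-1)$-cell contains one $k$-cell if $k\notin S$, and between $2$ and $b$
if $k\in S$. This gives (i).

In each $(k-1)$-cell with $k\in S$, label two of the $k$-cells by $0$ and $1$. Each
$\omega\in\{0,1\}^S$ then leads to an $n$-cell, in which we pick $x_\omega$. Since the
parities are fixed, (ii) holds.
\end{proof}

The second lemma gains a constant factor at each pair of dual scales. It is a simple case of
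Dolgopyat's method, as used by Dyatlov and Jin \cite{DJ}.

\begin{lemma}[Cancellation]\label{cancel}
Let $0<\alpha\le1$ and $\rho=\alpha^2/200$. Let $z_\omega,\zeta_\tau\in\R^2$ for
$\omega,\tau\in\{0,1\}^n$. Suppose that whenever $\omega,\omega'$ first differ in place $r'$
and $\tau,\tau'$ differ only in place $r$, the vectors $u=z_\omega-z_{\omega'}$ and
$v=\zeta_\tau-\zeta_{\tau'}$ satisfy
\[
\alpha\le|u\cdot v|\le1\quad\text{if } r'=r,\qquad\qquad
|u_1v_1|,\,|u_2v_2|\le\rho\quad\text{if } r'>r .
\]
Then for every $f\colon\{0,1\}^n\to\mathbb C$,
\[
\Big(\E_\tau\big|\E_\omega f(\omega)e^{iz_\omega\cdot\zeta_\tau}\big|^2\Big)^{1/2}
\le(1-\rho)^n\max|f| .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Assume $\max|f|\le1$ and put
$K=(1-\rho)^{n-1}$. Write the labels as $c\omega$ and $d\tau$, with $c,d\in\{0,1\}$ and
$\omega,\tau\in\{0,1\}^{n-1}$. Let $\|\cdot\|$ be the normalised $L^2$ norm in $\tau$, and set
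\[
F_{cd}(\tau)=\E_\omega f(c\omega)e^{iz_{c\omega}\cdot\zeta_{d\tau}} .
\]
By induction $\|F_{c0}\|\le K$. The quantity to be bounded is
\begin{equation}\label{target}
\big(\tfrac18\|F_{00}+F_{10}\|^2+\tfrac18\|F_{01}+F_{11}\|^2\big)^{1/2}.
\end{equation}
Fix $c$, and put $u(\omega)=z_{c\omega}-z_{c\mathbf 0}$ and
$v(\tau)=\zeta_{1\tau}-\zeta_{0\tau}$. Expanding $e^{iu\cdot v}$ gives
\[
e^{-iz_{c\mathbf0}\cdot v}F_{c1}
=\sum_{q_1,q_2\ge0}\frac{(iv_1)^{q_1}(iv_2)^{q_2}}{q_1!\,q_2!}\,
\E_\omega f(c\omega)\,u_1^{q_1}u_2^{q_2}\,e^{iz_{c\omega}\cdot\zeta_{0\tau}} .
\]
The $(0,0)$ term is $F_{c0}$. By hypothesis, $\max|u_1|\max|v_1|$ and $\max|u_2|\max|v_2|$ are
at most $\rho$. So by induction the $(q_1,q_2)$ term has norm at most
$K\rho^{q_1+q_2}/(q_1!\,q_2!)$. Hence replacing each $F_{c1}$ by
$e^{iz_{c\mathbf0}\cdot v}F_{c0}$ changes \eqref{target} by at most
$(e^{2\rho}-1)K\le3\rho K$.

The phase $\phi=(z_{1\mathbf0}-z_{0\mathbf0})\cdot v$ satisfies $\alpha\le|\phi|\le1$. So for
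complex numbers $P,Q$,
\[
|P+Q|^2+|P+e^{i\phi}Q|^2\le(2+|1+e^{i\phi}|)(|P|^2+|Q|^2)
\le4\cos^2(\alpha/4)\,(|P|^2+|Q|^2).
\]
Taking $P=F_{00}$ and $Q=F_{10}$, we see that \eqref{target} is at most
$(\cos(\alpha/4)+3\rho)K$. Since $\cos(\alpha/4)\le1-\alpha^2/40=1-5\rho$, this closes the
induction.
\end{proof}

The third lemma is a counting version of the Khinchin--Mann density theorem \cite{M}. The
proof uses Dyson's transform \cite{D}, with representations counted as in Pollard \cite{P}.
We describe it in the parking language of Konheim and Weiss \cite{KW}.

\begin{lemma}[Sums]\label{sums}
Let $0<\kappa\le s$, $\beta=\kappa^3/20$ and $A,T\subset\{1,\dots,L\}$. Suppose that $A$ has at
most $\beta L$ runs, that $A(x)\ge sx-\beta L$ for all real $x\in[0,L]$, and that
$|T|\ge(1-a+2\kappa)L$. Then at least $\beta^2L^2$ pairs in $A\times A$ have their sum in $T$.
\end{lemma}

\begin{proof}
Let $m\in\{0,\dots,L\}$ maximise $T(m)-(1-a+\kappa)m$. The maximum is at least $\kappa L$, so
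$m\ge\kappa L$. Also
\begin{equation}\label{Tdense}
|T\cap(y,m]|\ge(1-a+\kappa)(m-y),\qquad y=0,\dots,m .
\end{equation}
Let $A_0=A$ and $B_0=A\cap[1,(1-\kappa/2)m]$. Then $|B_0|\ge sm/2-\beta L>2\beta L$, and
\begin{equation}\label{start}
A_0(w)+B_0(w)\ge A(w)+A((1-\kappa/2)w)\ge(a-\kappa/2)w-2\beta L,\qquad 0\le w\le m .
\end{equation}

Regard $A_0$ as the set of occupied parking places. Start a car at each point of $B_0$. All
cars drive to the right at unit speed, and each parks at the first free place it meets. The
set $A_r$ of occupied places at time $r$, and the set $B_r$ of starting points of the cars
still moving, are given by
\[
A_r=A_{r-1}\cup(B_{r-1}+r),\qquad B_r+r=A_{r-1}\cap(B_{r-1}+r).
\]
For finite sets $P,Q$ of integers we have
$1_P*1_Q=1_{P\cup Q}*1_{P\cap Q}+1_{P\setminus Q}*1_{Q\setminus P}$. Therefore
\begin{equation}\label{mono}
1_{A_r}*1_{B_r}\le1_{A_{r-1}}*1_{B_{r-1}}\le\dots\le1_{A_0}*1_{B_0}\le1_A*1_A .
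\end{equation}
Since $B_0\subset A_0$, a car always parks just after the end of a run. So the number of runs
never increases, and at most $\beta L$ cars park at any one time. All cars eventually park,
so we can fix $r$ with $\beta L\le|B_r|\le2\beta L$.

Let $A_\infty$ be the final occupied set. Given an integer $n\in[0,m]$, let $w$ be the last
integer in $[0,n]$ outside $A_\infty$. No car reached $w$, so all cars starting in $[1,w]$
parked in $[1,w]$. Thus $A_\infty(n)\ge A_0(w)+B_0(w)+(n-w)$. Using \eqref{start}, $a\le1$ and
$|A_\infty\setminus A_r|=|B_r|$, we get
\begin{equation}\label{Adense}
A_r(n)\ge(a-\kappa/2)n-4\beta L .
\end{equation}

Let $y\in B_r$ and $n=m-y$, so that $n\ge\kappa m/2\ge\kappa^2L/2$. The interval $(y,m]$
contains $n$ integers, so \eqref{Tdense} and \eqref{Adense} give
$|(A_r+y)\cap T|\ge\kappa n/2-4\beta L\ge\beta L$. Now sum over $y\in B_r$ and use
\eqref{mono}.
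\end{proof}

\section{The first assertion of Theorem \ref{main}}

\begin{proposition}\label{spectrum}
Let $0<\kappa\le s$. There are an integer $b\ge2$ and numbers $\eps\in(0,1)$ and $L_0$,
depending only on $\kappa$, such that for all integers $L\ge L_0$ the set
\[
E=\{\xi\in B(b^L/6):|\hat\sigma(\xi)|\ge8\lambda\},\qquad\text{where }\lambda=b^{-\eps L},
\]
has area at most $b^{(2-s-a+3\kappa)L}$.
\end{proposition}

To deduce the first assertion, take $\kappa=(s+a-t)/3$ and $p=2/\eps$. For $R=b^L/6$ with
$L\ge L_0$,
\[
\int_{B(R)}|\hat\sigma|^p\le|E|+\pi R^2(8\lambda)^p\le(6R)^{2-t}+8^p .
\]
The left side increases with $R$, so the required bound follows for all $R\ge1$.

\begin{proof}[Proof of Proposition \ref{spectrum}]
Set
\[
\beta=\kappa^3/20,\qquad M=\lceil2/\beta\rceil,\qquad b=4^M,\qquad
D=\lceil\sqrt\eps\,L\rceil .
\]
Note that $4^L\le b^{\beta L/2}$. The letter $C$ denotes constants that depend only on
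$\kappa$, and not on $\eps$. We take $\eps$ small in terms of $\kappa$, and then $L$ large. We
may assume $|E|>0$.

\medskip\noindent\emph{Step 1: replace $\sigma$ by a tree.} The function
\[
g(x)=\operatorname{Re}\frac1{|E|}\int_E\frac{|\hat\sigma(\xi)|}{\hat\sigma(\xi)}\,
e^{i\xi\cdot\gamma(x)}\,d\xi
\]
satisfies $g\le1$ and $\int g\,d\sigma\ge8\lambda$. So $X=\{x\in[0,1):g(x)\ge4\lambda\}$ has
$\sigma(X)\ge\lambda$. Apply Lemma \ref{tree} to $X$, $\sigma$ and the first $L$ digits of $x$
in base $b$. We get a tree $(x_\omega)$ in $X$ with levels $S\subset\{1,\dots,L\}$. By (ii),
points that split at $k$ are at distance between $b^{-k}$ and $b^{1-k}$. By (i) and the
Frostman condition, $4^{-L}\lambda\le b^{S(n)}b^{-sn}$, so
\begin{equation}\label{Sdense}
S(n)\ge sn-(\beta/2+\eps)L,\qquad n=0,\dots,L .
\end{equation}
Because the tree lies in $X$,
\[
\frac1{|E|}\int_E\big|\E_\omega e^{i\xi\cdot\gamma(x_\omega)}\big|\,d\xi
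\ge\E_\omega\, g(x_\omega)\ge4\lambda .
\]
Hence $|\E_\omega e^{i\xi\cdot\gamma(x_\omega)}|\ge2\lambda$ on a set $E_1\subset E$ with
$|E_1|\ge\lambda|E|$.

\medskip\noindent\emph{Step 2: choose a base point.} Given $\xi\in E_1$, walk down the tree.
At each level, choose the half on which the average of $e^{i\xi\cdot\gamma(x_\omega)}$ has
the larger modulus (the half labelled $0$ in case of a tie). This modulus starts at
$2\lambda$ or more, never decreases, and never exceeds $1$. Call a level \emph{bad} if the
average over the rejected half has modulus less than $\lambda$. At a bad level the modulus
grows by a factor of at least $3/2$. So there are at most
$\log_{3/2}(1/\lambda)\le C\eps L$ bad levels.

There are at most $4^L$ possibilities for the endpoint of the walk together with its set of
bad levels. So on a set $E_2\subset E_1$ with $|E_2|\ge4^{-L}\lambda|E|$, the endpoint is a
fixed point $x_*$, and the levels that are not bad form a fixed set $J\subset S$. By
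\eqref{Sdense},
\begin{equation}\label{Jdense}
J(x)\ge sx-\tfrac34\beta L\qquad\text{for all real } x\in[0,L].
\end{equation}

We now move $x_*$ to the origin. With $\zeta=(\xi_1+2x_*\xi_2,\ \xi_2)$ we have
\[
\xi\cdot\gamma(x)=\xi\cdot\gamma(x_*)+\zeta\cdot\gamma(x-x_*).
\]
Let $F$ be the image of $E_2$ under $\xi\mapsto\zeta$. Then $|F|=|E_2|$ and
$F\subset(-b^L/2,b^L/2)^2$. For $j\in J$, let $Z_j$ consist of the points
$\gamma(x_\omega-x_*)$ for which $x_\omega$ splits from $x_*$ at $j$. This is a tree with
levels $S\cap(j,L]$, and it comes from the half rejected at level $j$. Thus
\begin{equation}\label{large}
\big|\E_{z\in Z_j}e^{iz\cdot\zeta}\big|\ge\lambda\qquad\text{for all } j\in J,\ \zeta\in F .
\end{equation}
If two points of $Z_j$ split at $k$, their difference is $u=(x-x')\,(1,\ x+x'-2x_*)$. Here
$x$ and $x'$ share their first $j$ digits, so they lie on the same side of $x_*$, at distance
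between $b^{-j}$ and $b^{1-j}$ from it. Therefore
\begin{equation}\label{u}
b^{-k}\le|u_1|\le b^{1-k},\qquad b^{-j-k}\le|u_2|\le b^{3-j-k}.
\end{equation}

\medskip\noindent\emph{Step 3: a tree of frequencies.} For $\zeta\in F$, expand
$\zeta_1+b^L/2$ and $\zeta_2+b^L/2$ in base $b$. For $1\le m\le L$, call the coefficient of
$b^{m-1}$ \emph{digit $m$}. Give digit $m$ of the first coordinate the weight $2m-D$, and
digit $m$ of the second coordinate the weight $m$. List these $2L$ digits by decreasing
weight, breaking ties arbitrarily, and apply Lemma \ref{tree} to $F$ with Lebesgue measure.

We get a tree $Y$ in $F$. Its levels are a set $T_1\subset\{1,\dots,L\}$ of digits of the
first coordinate and a set $T_2\subset\{1,\dots,L\}$ of digits of the second. The $2L$ digits
determine a unit square, so (i) gives $16^{-L}|F|\le b^{|T_1|+|T_2|}$. Hence
\begin{equation}\label{area}
|E|\le\lambda^{-1}64^L\,b^{|T_1|+|T_2|}\le b^{|T_1|+|T_2|+2\beta L}.
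\end{equation}
Two points of $Y$ that split at some digit agree in all digits of greater weight. By (ii),
their difference $v$ satisfies
\begin{align}
b^{m-1}\le|v_1|\le b^m,&\quad|v_2|\le b^{2m-D}
&&\text{if they split at } m\in T_1 \text{ and } m\ge D/2,\label{v1}\\
b^{m-1}\le|v_2|\le b^m,&\quad|v_1|\le b^{(m+D)/2}
&&\text{if they split at } m\in T_2.\label{v2}
\end{align}

\medskip\noindent\emph{Step 4: dual levels are rare.}

\begin{claim}
Let $j\in J$, and let $h$ be an integer with $6\le h\le2M+4$. Each of the following sets has
at most $C\eps L$ elements:
\begin{enumerate}
\item[(a)] $\{k\in J:\ j<k\le j+D,\ k-6\in T_1\}$, provided $j\ge D$;
\item[(b)] $\{k\in J:\ k\ge j+2D,\ j+k-h\in T_2\}$.
\end{enumerate}
\end{claim}

To prove this, pair each $k$ in the set with a level of $Y$: in case (a) with $k-6\in T_1$,
and in case (b) with $j+k-h\in T_2$. Let $u$ be the difference of two points of $Z_j$ that
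split at $k$. Let $v$ be the difference of two points of $Y$ that split at the paired level.
By \eqref{u}, \eqref{v1} and \eqref{v2},
\begin{align*}
&\text{in case (a):}& b^{-7}&\le|u_1v_1|\le b^{-5},&
|u_2v_2|&\le b^{-9+(k-j)-D}\le b^{-9};\\
&\text{in case (b):}& b^{-h-1}&\le|u_2v_2|\le b^{3-h},&
|u_1v_1|&\le b^{1+(D-h-(k-j))/2}\le b^{-D/2}.
\end{align*}
For large $L$, both cases give $\alpha\le|u\cdot v|\le1$ with $\alpha=b^{-2M-6}$. If instead
the two points of $Z_j$ split at $k'>k$, the upper bounds in \eqref{u} gain a factor
$b^{k-k'}$, so $|u_1v_1|,|u_2v_2|\le b^{k-k'}$. This is at most $\rho=\alpha^2/200$ once
$k'-k\ge4M+13$.

Let $k_1<\dots<k_n$ be the elements of the set in one residue class modulo $4M+13$. Freeze the
labels of $Z_j$ at all levels other than $k_1,\dots,k_n$, and the labels of $Y$ at all levels
other than the $n$ paired ones. Number the free labels $1,\dots,n$ according to the pairing.
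We have just checked that the two resulting families satisfy the hypotheses of Lemma
\ref{cancel}. Apply it with $f=1$ and average over the frozen labels. By \eqref{large}, the
triangle inequality and Cauchy--Schwarz,
\[
\lambda\le\E_{\zeta\in Y}\big|\E_{z\in Z_j}e^{iz\cdot\zeta}\big|\le(1-\rho)^n .
\]
So $n\le\rho^{-1}\eps L\ln b$. Summing over the residue classes proves the Claim.

\medskip\noindent\emph{Step 5: count the levels.} Let $W=J\cap(T_1+6)$. Any $D$ consecutive
integers in $[D,\infty)$ include at most $1+C\eps L$ elements of $W$: apply (a) with $j$ the
least of these elements. So
$|W|\le D+\lceil L/D\rceil(1+C\eps L)\le C\sqrt\eps\,L$. Both $J$ and $T_1+6$ lie in
$[1,L+6]$, so by \eqref{Jdense},
\begin{equation}\label{T1}
|T_1|\le L+6-|J|+|W|\le(1-s+\beta)L .
\end{equation}

Next let $A=(J-\{3,\dots,M+2\})\cap[1,L]$. Every run of $A$ except possibly the first has at
least $M$ elements, so $A$ has at most $1+L/M\le\beta L$ runs. Also
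$A(x)\ge J(x)-3\ge sx-\beta L$ for $0\le x\le L$. The number of pairs in $A\times A$ with sum
in $T_2$ is at most
\[
M^2\max_{6\le h\le2M+4}\big|\{(j,k)\in J^2:j+k-h\in T_2\}\big|
\le M^2(4DL+2C\eps L^2)<\beta^2L^2 .
\]
Here we counted the pairs with $|j-k|<2D$ trivially, and the others by (b) and symmetry.
Lemma \ref{sums} now gives
\begin{equation}\label{T2}
|T_2|\le(1-a+2\kappa)L .
\end{equation}
Insert \eqref{T1} and \eqref{T2} into \eqref{area}, and use $3\beta\le\kappa$.
\end{proof}

In this proof $M$ and $\ln b$ are $O(\kappa^{-3})$. So $\rho^{-1}$ and all the constants $C$
are at most $\exp(O(\kappa^{-6}))$. All conditions on $\eps$ follow from one of the form
$C\sqrt\eps\le\beta^2$. This gives \eqref{pbound}.

\section{The exponent $p=6$ for $s\ge2/3$}\label{s:six}

We dominate one of the six copies of $\sigma$ by Lebesgue measure on the parabola, and use
the Fourier decay of that measure. This decay is also an ingredient in the incidence bound
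of \cite{Yi}.

Regard $\sigma$ as a measure on $\R^2$ again, and let $\tilde\sigma$ be its reflection in the
origin. For $R\ge1$ put $\delta=1/R$, $Q_\delta=[-\delta,\delta]^2$ and
$I_p(R)=\int_{B(R)}|\hat\sigma|^p$. For $q\in\{2,3\}$ and any finite positive measure $\nu$,
Fourier inversion gives
\begin{equation}\label{inv}
I_{2q}(R)\lesssim R^2\,(\sigma^{*q}*\tilde\sigma^{*q})(Q_\delta),\qquad
R^2\,\nu(Q_{3\delta})\lesssim\int|\hat\nu(\xi)|\,e^{-|\xi|^2/R^2}\,d\xi .
\end{equation}
For the first inequality, test against $(1-R|z_1|)_+(1-R|z_2|)_+$, whose Fourier transform
is nonnegative, and is $\gtrsim R^{-2}$ on $B(R)$. For the second, test against
$e^{-R^2|z|^2/4}$.

\medskip\noindent\emph{The fourth moment} (compare \cite{O}). Suppose that
$x_1,\dots,x_4\in[0,1)$ and $\gamma(x_1)+\gamma(x_2)-\gamma(x_3)-\gamma(x_4)\in Q_\delta$. Then
$x_4$ is within $\delta$ of $y=x_1+x_2-x_3$, and
\[
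2|x_1-x_3|\,|x_2-x_3|=|y^2-(x_1^2+x_2^2-x_3^2)|\le|y^2-x_4^2|+\delta\le4\delta .
\]
Integrate in $x_4$, then in $x_2$, and then split $|x_1-x_3|$ dyadically. This gives
\begin{equation}\label{four}
I_4(R)\lesssim R^2\delta^s\iint\min\Big\{1,\frac{\delta^s}{|x_1-x_3|^s}\Big\}
\,d\sigma(x_1)\,d\sigma(x_3)\lesssim R^{2-2s}\log(2R).
\end{equation}

\medskip\noindent\emph{The sixth moment.} Let $\ell$ be the image under $\gamma$ of Lebesgue
measure on $[0,1]$. It has the classical decay $|\hat\ell(\xi)|\lesssim(1+|\xi|)^{-1/2}$.
(Integrate by parts if $|\xi_1|\ge4|\xi_2|$. Otherwise complete the square and use the
boundedness of Fresnel integrals.) For every $w\in\R^2$,
\[
\sigma(w+Q_\delta)\le2\delta^{s-1}\,\ell(w+Q_{3\delta}).
\]
Indeed, the left side is at most $(2\delta)^s$, and if it is nonzero then
$\ell(w+Q_{3\delta})\ge\delta$. We apply this to one factor of
$\sigma^{*3}*\tilde\sigma^{*3}$, use \eqref{inv}, and then use Cauchy--Schwarz on $B(1)$ and
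on dyadic annuli:
\begin{align*}
I_6(R)&\lesssim R^{1-s}\,R^2\,(\ell*\sigma^{*2}*\tilde\sigma^{*3})(Q_{3\delta})
\lesssim R^{1-s}\int|\hat\sigma(\xi)|^5(1+|\xi|)^{-1/2}e^{-|\xi|^2/R^2}\,d\xi\\
&\lesssim R^{1-s}\sum_{r=1,2,4,\dots}r^{-1/2}\,I_4(r)^{1/2}\,I_6(r)^{1/2}\,e^{-r^2/(4R^2)} .
\end{align*}

Suppose that, for some $\theta>0$, we have $I_6(r)\lesssim_\theta r^{1-s+\theta}$ for all
$r\ge1$. This is trivially true for $\theta=2$. By \eqref{four},
$I_4(r)\lesssim_\theta r^{2-2s+\theta/2}$. Since $s\ge2/3$, we obtain
\[
I_6(R)\lesssim_\theta R^{1-s}\sum_{r=1,2,4,\dots}r^{1-3s/2+3\theta/4}\,e^{-r^2/(4R^2)}
\lesssim_\theta R^{1-s+3\theta/4}.
\]
So $\theta$ can be replaced by $3\theta/4$. After finitely many steps $\theta\le1+s-t$, and
then $I_6(R)\lesssim_{s,t}R^{2-t}$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{The discretized sum-product and projection theorems},
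J. Anal. Math. 112 (2010), 193--236.

\bibitem{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and
applications}, arXiv:2406.06884.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Dolgopyat's method and the fractal uncertainty
principle}, arXiv:1702.03619.

\bibitem{D} F. J. Dyson, \emph{A theorem on the densities of sets of integers},
J. London Math. Soc. 20 (1945), 8--14.

\bibitem{FR} Y. Fu and K. Ren, \emph{Incidence estimates for $\alpha$-dimensional tubes and
$\beta$-dimensional balls in $\R^2$}, J. Fractal Geom. 11 (2024), 1--30.

\bibitem{KW} A. G. Konheim and B. Weiss, \emph{An occupancy discipline and applications},
SIAM J. Appl. Math. 14 (1966), 1266--1274.

\bibitem{M} H. B. Mann, \emph{A proof of the fundamental theorem on the density of sums of
sets of positive integers}, Ann. of Math. 43 (1942), 523--527.

\bibitem{OWY} W. O'Regan, S. Wu and G. Yi, \emph{Two-ends Furstenberg inequality for
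transversal families and applications to Fourier decay}, arXiv:2607.08461.

\bibitem{O} T. Orponen, \emph{Additive properties of fractal sets on the parabola},
arXiv:2205.02770.

\bibitem{OABC} T. Orponen, \emph{On the discretised $ABC$ sum-product problem},
arXiv:2110.02779.

\bibitem{OPP} T. Orponen, C. Puliatti and A. Py\"or\"al\"a, \emph{On Fourier transforms of
fractal measures on the parabola}, arXiv:2401.17867.

\bibitem{OPY} T. Orponen, A. Py\"or\"al\"a and G. Yi, \emph{Furstenberg set theorem for
transversal families of functions}, arXiv:2508.19047.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$
sum-product problem}, arXiv:2301.10199.

\bibitem{P} J. M. Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport},
J. London Math. Soc. (2) 8 (1974), 460--462.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane},
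arXiv:2308.08819.

\bibitem{Yi} G. Yi, \emph{On bounded energy of convolution of fractal measures},
arXiv:2410.23080.

\end{thebibliography}
\end{document}
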